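\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\CDF}{CDF}
\DeclareMathOperator{\GUC}{GUC}
\DeclareMathOperator{\SDC}{SDC}
\DeclareMathOperator{\AC}{C}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Fp}{\F_p}
\newcommand{\Fpu}{\F_p^*}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calB}{{\mathcal B}}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\uni}[1]{\widetilde{#1}}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\newcommand{\saw}[1]{\beta^{[#1]}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Cyclotomic Codebooks via Carries]{Correlation of Cyclotomic Codebooks \\ via Carries}
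\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ranging and multi-user communications call for codebooks of sequences with small aperiodic autocorrelation and crosscorrelation.
Castello, Katz, King, and Olavarrieta used cyclotomy to turn an $n\times n$ Hadamard matrix into codebooks of $n-1$ sequences of prime length $p$.
They determined the limiting demerit factor of these codebooks, which is $1+1/(6(n-1))$ at the best rotation.
We give a short, self-contained proof of their formula that needs no multiplicative characters, no cyclotomic numbers, and no Weil bound.
It rests on two observations.
A carry lies in $\{-1,0,1\}$, so a quadratic polynomial detects when it vanishes; and a sum over the whole codebook is invariant under all dilations of the finite field.
We also give a direct proof of their criterion for low peak correlation, in which Weil's bound is used once.
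Both proofs cover nonbinary sequences.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sequences and codebooks}

Our terminology is that of Castello, Katz, King, and Olavarrieta \cite{CKKO}.
An {\it (aperiodic) sequence} is a finitely supported map $j\mapsto u_j$ from $\Z$ to $\C$, and a {\it codebook} is a nonempty finite set of sequences.

\subsection{Correlation}

The {\it crosscorrelation} of sequences $u$ and $v$ at shift $s\in\Z$ is
\[
\AC_{u,v}(s)=\sum_{j\in\Z} u_{j+s}\conj{v_j}.
\]
In a codebook $A$, the values $\AC_{u,u}(0)$ should be large, and the least of them is the {\it smallest desirable correlation}, $\SDC(A)$.
The values $\AC_{u,v}(s)$ with $u\neq v$ or $s\neq 0$ should be small, and the largest of their magnitudes is the {\it greatest undesirable correlation}, $\GUC(A)$.
A family of codebooks with unbounded $\SDC$ has {\it well regulated growth of $\GUC$} if, for each $\epsilon>0$, we have $\GUC(A)/\SDC(A)^{1/2+\epsilon}\to 0$ as $\SDC(A)\to\infty$.
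For example, the off-peak autocorrelations of a rotated Legendre sequence of length $p$ are $O(\sqrt{p}\log p)$ by work of Mauduit and S\'ark\"ozy \cite{Mauduit-Sarkozy}.

The mean square counterpart of $\GUC$, for a codebook $A$ of nonzero sequences, is the {\it demerit factor}
\[
\CDF(A)=\frac{1}{|A|^2}\sum_{u,v\in A}\frac{\sum_{s\in\Z}|\AC_{u,v}(s)|^2}{\AC_{u,u}(0)\AC_{v,v}(0)}.
\]

\subsection{Periodic sequences}

A {\it periodic sequence of length $\ell$} is a map $x\mapsto f_x$ from $\Z/\ell\Z$ to $\C$.
We use the inner product $\ip{f}{g}=\sum_x f_x\conj{g_x}$ and the unnormalized $l^q$ norms $\|f\|_q$.
We call $f$ {\it balanced} if $\sum_x f_x=0$, and {\it unimodular} if $|f_x|=1$ for all $x$.
The {\it rotation} of $f$ with {\it advancement} $r\in\Z$ is the aperiodic sequence $f^{(r)}$ whose $j$th term is $f_{r+j}$ when $0\leq j<\ell$ and is $0$ otherwise.

\subsection{Cyclotomic sequences}

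A {\it cyclotomic plan of index $n$} is a nonempty finite set $D$ of periodic sequences of length $n$, which are called its {\it patterns}.
The plan is {\it balanced} or {\it unimodular} if all its patterns are, and {\it orthogonal} if they are pairwise orthogonal.
Let $p\equiv 1\pmod{n}$ be prime, fix a generator $\alpha$ of $\Fpu$, and let $H$ be the subgroup of index $n$ in $\Fpu$.
The periodic sequence $f$ of length $p$ {\it derived from} a pattern $d$ has $f_0=0$, and $f_x=d_k$ for $x\in\alpha^k H$.

\subsection{Unimodularization}

If $f$ is derived from a unimodular pattern, then a {\it unimodularization} $\uni{f}$ is obtained by changing $f_0$ to any number of magnitude $1$.
To form a {\it unimodularized $p$-instance} $A$ of a unimodular plan $D$, one takes for each $d\in D$ the derived sequence of length $p$, unimodularizes it, and rotates it with some advancement $r_d$.
Such a codebook has $\SDC(A)=p$.
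A family of unimodularized instances is {\it coherently $\rho$-rotated} if its primes $p$ are unbounded and its advancements can be chosen so that $r_d/p\to\rho$ as $p\to\infty$ for each $d\in D$.

\subsection{Results}

We give new proofs of the two main theorems of \cite{CKKO}.
The first concerns peak correlation.

\begin{theorem}[{\cite[Theorem 1.1]{CKKO}}]\label{Ada}
Let $\calA$ be a family of unimodularized $p$-instances of a unimodular cyclotomic plan $D$, with $p$ unbounded.
The growth of $\GUC$ in $\calA$ is well regulated if and only if $D$ is balanced and orthogonal.
\end{theorem}

A balanced, orthogonal, unimodular plan of index $n\geq 2$ with the largest possible number of patterns, namely $n-1$, is a {\it Hadamard plan}.
Let $\Phi\colon\R\to\R$ be the function of period $1$ with
\[
\Phi(x)=2\left(x-\tfrac12\right)^2-\tfrac16=\tfrac13-2x(1-x)\qquad\text{for $0\leq x\leq 1$.}
\]
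The second theorem is our principal subject.

\begin{theorem}[{\cite[Theorem 1.2]{CKKO}}]\label{Basil}
Let $D$ be a Hadamard plan of index $n$, let $\rho\in\R$, and let $A$ run through a coherently $\rho$-rotated family of unimodularized $p$-instances of $D$.
As $p\to\infty$,
\[
\CDF(A)\to 1+\frac{1}{3(n-1)}+\frac{\Phi(2\rho)}{n-1}.
\]
This limit is at least $1+1/(6(n-1))$, with equality precisely when $4\rho$ is an odd integer.
\end{theorem}

In \cite{CKKO}, Theorem \ref{Basil} is deduced, with the help of cyclotomic numbers, from an estimate of Boothby and Katz \cite{Boothby-Katz} for pairs of linear combinations of characters.
That estimate follows the method of Jedwab, Katz, and Schmidt \cite{JKS}: one expands in Gauss sums, applies Weil's bound to products of four shifted characters, and controls the error with a three-dimensional exponential sum estimate \cite[Lemma 2.2]{JKS}.

Our proof uses none of these ingredients.
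The demerit factor is a sum over the solutions of $j_1+j_2=j_3+j_4$ in $\{0,\ldots,p-1\}$.
For a solution of the corresponding congruence modulo $p$, the {\it carry} $c=(j_1+j_2-j_3-j_4)/p$ is $-1$, $0$, or $1$, so the weight $1-c^2$ picks out the solutions of the equation.
No monomial of $1-c^2$ involves more than two of the four variables, and the sum over the other two is a complete convolution.
After we sum over a Hadamard plan, the coefficient so obtained depends only on the ratio of the two remaining variables.
The ratios $\pm1$ give the limit, and all other ratios are disposed of by Parseval's identity and the Fourier expansion of a sawtooth.

The closest precedent for this use of the carry is the interpolation formula of H{\o}holdt and Jensen \cite{Hoholdt-Jensen} (see \cite[Section 4]{Jedwab-Schmidt} for a statement), which has a similar reduction to two parameters on the Fourier side.
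With it they treated Legendre sequences, the case $n=2$, without Weil's bound, and Borwein and Choi \cite{Borwein-Choi} refined their calculation to exact formulas.
Our proof of Theorem \ref{Ada} is less of a departure: like the one in \cite{CKKO}, its upper bound comes from completing a sum and applying Weil's bound.
The lower bounds, however, are obtained without any character sums.
We do not treat the supplementary result in \cite[Section 4.4]{CKKO} that lets $r_d/p$ have different limits for different patterns.

\subsection{Organization of this paper}

Section \ref{Clara} collects some elementary estimates.
We prove Theorem \ref{Ada} in Section \ref{Dmitri} and Theorem \ref{Basil} in Section \ref{Edith}.
The last two sections are independent of each other.

\section{Preliminaries}\label{Clara}

From now on, $n$ is fixed, $p\equiv1\pmod{n}$ is prime, and periodic sequences other than patterns have length $p$.
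Unless we indicate otherwise, implied constants depend at most on $n$.
Section \ref{Felix} contains two Fourier estimates, and Section \ref{Gwen} deals with unimodularization.

\subsection{Fourier transforms and convolutions}\label{Felix}

For periodic sequences $u$ and $v$, we write
\[
\ft{v}_k=\frac1p\sum_{x\in\Fp}v_x e(-kx),\qquad (u*v)_s=\sum_{x\in\Fp}u_{s-x}v_x,\qquad v^\dagger_x=\conj{v_{-x}},
\]
where $e(x)=\exp(2\pi i x/p)$.
Then $v_x=\sum_k\ft{v}_k e(kx)$, $\ip{u}{v}=p\ip{\ft{u}}{\ft{v}}$, and $\ft{u*v}=p\,\ft{u}\,\ft{v}$.

Let $\calB$ be the set of periodic sequences derived from balanced unimodular patterns of index $n$.
Thus $f\in\calB$ means that $f$ is balanced, vanishes at $0$, has magnitude $1$ elsewhere, and is constant on cosets of $H$.
In particular, $f\in\calB$ implies $f^\dagger\in\calB$.
The classical argument for bounding Gauss periods gives the following.

\begin{lemma}\label{Hugo}
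Let $f,g\in\calB$ and let $v$ be any periodic sequence.
Then
\begin{enumerate}[(i).]
\item $\|\ft{f}\|_\infty\leq\sqrt{n/p}$,
\item $\|f*v\|_2\leq\sqrt{np}\,\|v\|_2$, and
\item $|(f*g)_s|\leq n\sqrt{p}$ for every $s\in\Fpu$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $w$ is constant on cosets of $H$, then $|w_s|^2\leq n\|w\|_2^2/(p-1)$ for $s\neq0$.
The substitution $x\mapsto hx$, for $h\in H$, shows that both $\ft{f}$ and $f*g$ are constant on cosets of $H$.
Since $\ft{f}_0=0$ and $\|\ft{f}\|_2^2=(p-1)/p$, we obtain (i), and Parseval's identity then gives (ii).
By (ii) we have $\|f*g\|_2^2\leq np(p-1)$, which gives (iii).
\end{proof}

Next is the estimate familiar from the P\'olya--Vinogradov inequality.

\begin{lemma}\label{Iris}
If $\|v\|_\infty\leq1$ and $\sum_{x\in\Fp}|v_x-v_{x-1}|\leq2$, then $\|\ft{v}\|_1\leq2+\log p$.
\end{lemma}
\begin{proof}
Transforming $x\mapsto v_x-v_{x-1}$ gives $|1-e(-k)|\,|\ft{v}_k|\leq2/p$.
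For $0<|k|\leq p/2$ we have $|1-e(-k)|\geq4|k|/p$, so that $|\ft{v}_k|\leq1/(2|k|)$.
Sum over $k$, using $|\ft{v}_0|\leq1$.
\end{proof}

\subsection{Effects of unimodularization}\label{Gwen}

As observed in \cite[Section 2.3]{CKKO}, unimodularization alters at most two summands of a correlation, each by at most $1$, so
\begin{equation}\label{Jasper}
\left|\AC_{\uni{f}^{(r)},\uni{g}^{(r')}}(s)-\AC_{f^{(r)},g^{(r')}}(s)\right|\leq2.
\end{equation}
Since codebooks are sets, we also need to know that different patterns give different sequences.

\begin{lemma}\label{Klaus}
If $f,g\in\calB$ are distinct and $p>n\sqrt{p}+2$, then $\uni{f}^{(r)}\neq\uni{g}^{(r')}$ for all $r,r'\in\Z$.
\end{lemma}
\begin{proof}
This is clear if $r\equiv r'\pmod{p}$.
Otherwise $\AC_{f^{(r)},g^{(r')}}(0)=(f*g^\dagger)_{r-r'}$ has magnitude at most $n\sqrt{p}$ by Lemma \ref{Hugo}(iii).
Equality of the two sequences would make $\AC_{\uni{f}^{(r)},\uni{g}^{(r')}}(0)=p$, contrary to \eqref{Jasper}.
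\end{proof}

\section{Peak correlation of codebooks from cyclotomic plans}\label{Dmitri}

In this section we bound $\GUC$ from above, and then complete the proof of Theorem \ref{Ada} with two lower bounds.

\subsection{An upper bound}

We use the following case of Weil's bound \cite{Weil}.
If $\phi$ and $\chi$ are nontrivial multiplicative characters of $\Fp$, extended by $\phi(0)=\chi(0)=0$, and if $t\in\Fpu$ and $k\in\Fp$, then
\begin{equation}\label{Lena}
\Big|\sum_{x\in\Fp}\phi(x+t)\chi(x)e(kx)\Big|\leq2\sqrt{p}.
\end{equation}

\begin{proposition}\label{Mabel}
If $A$ is a unimodularized $p$-instance of a balanced, orthogonal, unimodular plan of index $n$, then $\GUC(A)\leq2n\sqrt{p}\,(2+\log p)+2$.
\end{proposition}
\begin{proof}
Consider an undesirable correlation of members $\uni{f}^{(r)}$ and $\uni{g}^{(r')}$ of $A$ at a shift $s$, where we may assume $|s|<p$.
Let $t=s+r-r'\in\Fp$ and $w_x=f_{x+t}\conj{g_x}$.
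Then $\AC_{f^{(r)},g^{(r')}}(s)=\ip{w}{v}$, where $v$ is the indicator of a set of consecutive residues.
Parseval's identity and Lemma \ref{Iris} give
\[
|\AC_{f^{(r)},g^{(r')}}(s)|\leq p\|\ft{w}\|_\infty(2+\log p),
\]
so by \eqref{Jasper} it suffices to show that $p\|\ft{w}\|_\infty\leq2n\sqrt{p}$.

If $t=0$, then $f\neq g$, for otherwise $r=r'$ and $s=0$.
Orthogonality then makes $w\in\calB$, and Lemma \ref{Hugo}(i) applies.
If $t\neq0$, expand $f$ and $\conj{g}$ in the characters of $\Fpu/H$.
By balance, the trivial character does not occur.
In each expansion the squared magnitudes of the coefficients sum to $1$, so the magnitudes sum to at most $\sqrt{n}$.
Now apply \eqref{Lena}.
\end{proof}

\subsection{Balance and orthogonality are necessary}

The lower bounds come from adding up correlations.

\begin{proof}[Proof of Theorem \ref{Ada}]
A unimodularized $p$-instance $A$ has $\SDC(A)=p$, so Proposition \ref{Mabel} proves that the conditions are sufficient.

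Suppose that some pattern of $D$ has mean $\mu\neq0$.
The corresponding $u\in A$ satisfies
\[
\sum_{0<|s|<p}\AC_{u,u}(s)=\Big|\sum_{j}u_j\Big|^2-p=|\mu|^2p^2+O(p),
\]
so that $\GUC(A)\geq|\mu|^2p/2-O(1)$.

Suppose instead that $D$ is balanced but has distinct patterns $d,d'$ with $\ip{d}{d'}\neq0$.
For large $p$, the corresponding members $u=\uni{f}^{(r)}$ and $v=\uni{g}^{(r')}$ of $A$ are distinct by Lemma \ref{Klaus}.
If $0\leq s<p$ and $s\equiv r'-r\pmod{p}$, then
\[
\AC_{u,v}(s)+\AC_{u,v}(s-p)=\ip{\uni{f}}{\uni{g}}=\frac{p}{n}\ip{d}{d'}+O(1),
\]
so that $\GUC(A)\geq|\ip{d}{d'}|\,p/(2n)-O(1)$.
In both cases $\GUC(A)/p^{3/4}\to\infty$.
\end{proof}

\section{Demerit factor of codebooks from Hadamard plans}\label{Edith}

In this section we prove Theorem \ref{Basil}.
For periodic sequences $f,g$ and $r,r'\in\Z$, let
\[
E_{f,g}(r,r')=\sum_{s\in\Z}|\AC_{f^{(r)},g^{(r')}}(s)|^2.
\]
Section \ref{Nadia} expresses this quantity through sawtooth sequences.
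Section \ref{Oscar} sums it over a Hadamard plan when all advancements are equal, and Section \ref{Priya} passes to coherent rotation.

\subsection{Carries and sawtooth sequences}\label{Nadia}

For $r\in\Z$, the {\it sawtooth} $\saw{r}$ is the balanced periodic sequence with
\[
\saw{r}_{r+j}=\frac{j}{p}-\frac{p-1}{2p}\qquad\text{for $0\leq j<p$.}
\]
Let $X=\{x\in\Fp^4: x_1+x_2=x_3+x_4\}$, and for $x\in X$ let
\[
W_{f,g}(x)=f_{x_1}g_{x_2}\conj{f_{x_3}g_{x_4}}.
\]
We set $(\epsilon_1,\epsilon_2,\epsilon_3,\epsilon_4)=(1,1,-1,-1)$.
In the variables $y_i=\epsilon_ix_i$, sums over $X$ are convolutions, because
\begin{equation}\label{Quentin}
y_1+y_2+y_3+y_4=0\qquad\text{and}\qquad W_{f,g}(x)=f_{y_1}g_{y_2}f^\dagger_{y_3}g^\dagger_{y_4}.
\end{equation}
The following identity is the basis of our proof.

\begin{lemma}\label{Rosa}
For all periodic sequences $f,g$ and all $r,r'\in\Z$, we have
\[
E_{f,g}(r,r')=\sum_{x\in X}W_{f,g}(x)\left(1-\left(\saw{r}_{x_1}+\saw{r'}_{x_2}-\saw{r}_{x_3}-\saw{r'}_{x_4}\right)^2\right).
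\]
\end{lemma}
\begin{proof}
Write $x=(r+j_1,r'+j_2,r+j_3,r'+j_4)$ with $0\leq j_i<p$.
Expanding the squared magnitudes in $E_{f,g}(r,r')$ gives the sum of $W_{f,g}(x)$ over those $x$ with $j_1-j_4=j_3-j_2$.
The quantity being squared in the statement is $c=(j_1+j_2-j_3-j_4)/p$, which for $x\in X$ is an integer with $|c|<2$.
So $1-c^2$ is $1$ if $j_1-j_4=j_3-j_2$, and is $0$ otherwise.
\end{proof}

If $0\leq m<p$, then $\saw{r+m}-\saw{r}$ has $m$ terms equal to $1-m/p$ and $p-m$ terms equal to $-m/p$, so that
\begin{equation}\label{Silas}
\|\saw{r+m}-\saw{r}\|_2^2=m(1-m/p).
\end{equation}
We use this to evaluate two sums of Dedekind type, and we use the standard Fourier expansion of such sums to show that they are small on average.

\begin{lemma}\label{Tilda}
Let $r\in\Z$, let $\beta=\saw{r}$, and let $S(t)=\sum_{a\in\Fpu}\beta_a\beta_{ta}$ for $t\in\Fpu$.
Then
\begin{enumerate}[(i).]
\item $S(1)=p/12+O(1)$ and $S(-1)=-p\,\Phi(2r/p)/4+O(1)$, and
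\item $\sum_{t\in\Fpu}|S(t)|=O(p\log^2p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Including $a=0$ changes $S(t)$ by less than $1$.
Every sawtooth has squared $l^2$ norm $(p^2-1)/(12p)$, which gives $S(1)$.
Together with \eqref{Silas}, it also gives
\[
\ip{\saw{q+m}}{\saw{q}}=\frac{p^2-1}{12p}-\frac{m}{2}\left(1-\frac mp\right)=\frac p4\,\Phi\left(\frac mp\right)-\frac{1}{12p}
\]
for $q\in\Z$ and $0\leq m<p$; by periodicity the outer expressions agree for all $m\in\Z$.
Since $\beta_{-a}=-\saw{1-r}_a$, we obtain $S(-1)=-p\,\Phi((2r-1)/p)/4+O(1)$.
As $\Phi$ is Lipschitz, this proves (i).

Fourier inversion and $\ft{\beta}_0=0$ give $\sum_{a\in\Fp}\beta_a\beta_{ta}=p\sum_{k\in\Fpu}\ft{\beta}_k\ft{\beta}_{-tk}$.
For each $k\in\Fpu$, the index $-tk$ runs through $\Fpu$ as $t$ does.
Hence $\sum_t|S(t)|\leq p\|\ft{\beta}\|_1^2+p$, and (ii) follows from Lemma \ref{Iris}.
\end{proof}

\subsection{Uniformly rotated codebooks}\label{Oscar}

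Let $D$ be a Hadamard plan of index $n$, let $N=n-1$, and let $P\subseteq\calB$ be the set of $N$ periodic sequences derived from $D$.
Put $K(a,b)=\sum_{f\in P}f_a\conj{f_b}$.
The patterns of $D$ and $(1,\ldots,1)$ are the rows of $\sqrt{n}$ times a unitary matrix.
As in \cite[Section 4.2]{CKKO}, orthogonality of its columns gives
\[
K(a,b)=\begin{cases}
0&\text{if $ab=0$,}\\
N&\text{if $ab\neq0$ and $a/b\in H$,}\\
-1&\text{otherwise.}
\end{cases}
\]
Thus $K$ is symmetric, $K(ta,tb)=K(a,b)$ for every $t\in\Fpu$ (not only for $t\in H$), and
\begin{equation}\label{Ugo}
\sum_{a\in\Fp}K(a,1)=0,\qquad\sum_{a\in\Fp}K(a,1)^2=\frac{p-1}{n}(N^2+N)=N(p-1).
\end{equation}
We can now carry out the main calculation.

\begin{proposition}\label{Vera}
For every $r\in\Z$, we have
\[
\sum_{f,g\in P}E_{f,g}(r,r)=p^2\left(N^2+\frac N3+N\,\Phi\left(\frac{2r}{p}\right)\right)+O(p^{3/2}\log^2p).
\]
\end{proposition}
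\begin{proof}
Let $\beta$ and $S$ be as in Lemma \ref{Tilda}, and let
\[
W(x)=\sum_{f,g\in P}W_{f,g}(x)=K(x_1,x_3)K(x_2,x_4).
\]
Then $W(tx)=W(x)$ for $t\in\Fpu$, and $W(x)=0$ if any $x_i$ is $0$.
By Lemma \ref{Rosa}, the sum we want is
\begin{equation}\label{Wilbur}
\sum_{x\in X}W(x)\Big(1-\sum_{i}\beta_{x_i}^2-2\sum_{i<j}\epsilon_i\epsilon_j\beta_{x_i}\beta_{x_j}\Big).
\end{equation}

{\it The constant term.}
Grouping by $s=x_1-x_3=x_4-x_2$, we have
\[
\sum_{x\in X}W(x)=\sum_{s\in\Fp}\Big(\sum_{a\in\Fpu}K(1+s/a,1)\Big)^2.
\]
The inner sum is $N(p-1)$ for $s=0$.
For $s\neq0$ it is $-N$ by \eqref{Ugo}, since $1+s/a$ runs through $\Fp\smallsetminus\{1\}$.
So $\sum_xW(x)=N^2p(p-1)$, a value found with cyclotomic numbers in \cite[Section 4.2]{CKKO}.

{\it The squares.}
By dilation invariance, the $p-1$ nonzero values of $x_i$ contribute equally to $\sum_xW(x)$.
Hence $\sum_xW(x)\beta_{x_i}^2=N^2p\,S(1)$ for each $i$.

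{\it The cross terms.}
For $i<j$, let $M_{ij}(t)$ be the sum of $W(x)$ over those $x\in X$ with $x_i=1$ and $x_j=t$.
Dilation invariance gives
\[
\sum_{x\in X}W(x)\beta_{x_i}\beta_{x_j}=\sum_{t\in\Fpu}M_{ij}(t)S(t).
\]
By \eqref{Quentin}, each pair $(f,g)$ contributes to $M_{ij}(t)$ a number of magnitude $1$ times the value at $-(\epsilon_i+\epsilon_jt)$ of a convolution of two members of $\calB$.
So Lemma \ref{Hugo}(iii) gives $M_{ij}(t)=O(\sqrt{p})$ for $t\neq-\epsilon_i\epsilon_j$, and by Lemma \ref{Tilda}(ii) all these $t$ together contribute $O(p^{3/2}\log^2p)$.
For the remaining value $t=-\epsilon_i\epsilon_j$, we parametrize the relevant $x$ by $a\in\Fpu$ and use \eqref{Ugo}:
\[
\begin{array}{c|r|c|c|c}
(i,j)&t&x&W(x)&M_{ij}(t)\\ \hline
(1,3)&1&(1,a,1,a)&N^2&N^2(p-1)\\
(1,4)&1&(1,a,a,1)&K(a,1)^2&N(p-1)\\
(1,2)&-1&(1,-1,a,-a)&K(a,1)^2&N(p-1)
\end{array}
\]
Reversing the order of the coordinates preserves $X$ and $W$, so the pairs $(2,4)$ and $(3,4)$ contribute the same as $(1,3)$ and $(1,2)$, respectively.
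The symmetry $x\mapsto(x_2,x_1,x_4,x_3)$ likewise matches $(2,3)$ with $(1,4)$.

Therefore, up to an error of $O(p^{3/2}\log^2p)$, the sum \eqref{Wilbur} equals
\[
N^2p(p-1)-4N^2p\,S(1)+4(p-1)\left(N^2S(1)+NS(1)-NS(-1)\right).
\]
Now substitute the values from Lemma \ref{Tilda}(i).
\end{proof}

\subsection{Coherently rotated codebooks}\label{Priya}

Lemma \ref{Rosa} also shows that small changes in the advancements have little effect.

\begin{lemma}\label{Xenia}
Let $f,g\in\calB$, and let $r,r',r''\in\Z$ with $|r'-r|\leq\delta p$ and $|r''-r|\leq\delta p$.
Then $E_{f,g}(r',r'')=E_{f,g}(r,r)+O(\sqrt{\delta}\,p^2)$.
\end{lemma}
\begin{proof}
For $i\neq j$, consider the bilinear form $B_{ij}(u,v)=\sum_{x\in X}W_{f,g}(x)u_{x_i}v_{x_j}$.
Absorbing $u$ and $v$ into the $i$th and $j$th factors in \eqref{Quentin}, we can write it as $(h*h'*u'*v')_0$, where $h,h'\in\calB$, $\|u'\|_2\leq\|u\|_2$, and $\|v'\|_2\leq\|v\|_2$.
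The Cauchy--Schwarz inequality and Lemma \ref{Hugo}(ii) give
\[
|B_{ij}(u,v)|\leq\|h*u'\|_2\,\|h'*v'\|_2\leq np\,\|u\|_2\|v\|_2.
\]
The part of the formula in Lemma \ref{Rosa} that depends on the advancements is a sum of sixteen terms $\pm B_{ij}(u,v)$, in which each of $u$ and $v$ is a sawtooth, the termwise square of a sawtooth, or the constant sequence $1$.
These all have $l^2$ norm at most $\sqrt{p}$.
Replacing $r'$ and $r''$ with $r$ moves each sawtooth by at most $\sqrt{\delta p}$ in $l^2$ norm, by \eqref{Silas}.
The same holds for the squares, since sawtooth values lie in $[-1/2,1/2]$.
So each of the sixteen terms changes by at most $2n\sqrt{\delta}\,p^2$.
\end{proof}

It remains only to normalize.

\begin{proof}[Proof of Theorem \ref{Basil}]
Write $A=\{\uni{f}^{(r_f)}:f\in P\}$, where $\max_{f}|r_f/p-\rho|\to0$ as $p\to\infty$.
Lemma \ref{Xenia} and Proposition \ref{Vera} with $r=\lfloor\rho p\rfloor$, along with the continuity of $\Phi$, show that
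\[
L=\frac{1}{N^2p^2}\sum_{f,g\in P}E_{f,g}(r_f,r_g)\qquad\text{tends to}\qquad1+\frac{1}{3N}+\frac{\Phi(2\rho)}{N}.
\]
Now $Np\sqrt{L}$ is the $l^2$ norm of the vector of correlations $\AC_{f^{(r_f)},g^{(r_g)}}(s)$, indexed by $f,g\in P$ and $|s|<p$.
For large $p$, Lemma \ref{Klaus} gives $|A|=N$, so $Np\sqrt{\CDF(A)}$ is the norm of the same vector after unimodularization.
By \eqref{Jasper} and the triangle inequality, these norms differ by $O(\sqrt{p})$.
Thus $\CDF(A)$ has the same limit as $L$.

Finally, $\Phi(2\rho)\geq-1/6$, with equality if and only if $2\rho\in\frac12+\Z$, which is the assertion about the minimum.
\end{proof}

\begin{remark}
When all sequences of $A$ have the same advancement $r$, Lemma \ref{Xenia} is not needed, and the proof gives
\[
\CDF(A)=1+\frac{1}{3(n-1)}+\frac{\Phi(2r/p)}{n-1}+O\left(\frac{\log^2p}{\sqrt{p}}\right)
\]
uniformly in $r$.
The corresponding error term in \cite[Section 4.3]{CKKO} has $\log^3p$ in place of $\log^2p$.
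\end{remark}

\end{document}
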